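\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\dv}{\mathrm{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Finiteness theorems for tori]{Simple proofs of two finiteness theorems for algebraic tori over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of A.~Rapinchuk and I.~Rapinchuk on tori with good reduction and on Tate-Shafarevich groups of tori over finitely generated fields. The first proof replaces purity and \'etale fundamental groups with a field-theoretic induction on the number of variables. The second replaces adeles with the correction of a cocycle at finitely many places.
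\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

In \cite{RR}, A.~Rapinchuk and I.~Rapinchuk stated two finiteness conjectures for reductive groups over a finitely generated field $K$, and settled both of them for tori (see \cite{RR-Survey} for the background). Recall that a {\it model} of $K$ is a normal integral scheme of finite type over $\Z$ with function field $K$. The discrete valuations of $K$ defined by the prime divisors of a model form a {\it divisorial} set of places. For such a place $v$, we write $K_v$ for the completion and $K^{(v)}$ for the residue field. A $K$-torus $T$ has {\it good reduction} at $v$ if $T \times_K K_v$ is the generic fiber of a reductive group scheme (necessarily a torus) over the valuation ring of $K_v$. The purpose of this note is to simplify the proofs of the two main theorems of \cite{RR}, which read as follows.

\begin{thm}\label{T-Good}
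Suppose $V$ is a divisorial set of places of a finitely generated field $K$ of characteristic $0$. In each dimension $d \geq 1$, there are, up to $K$-isomorphism, only finitely many $K$-tori with good reduction at every $v \in V$.
\end{thm}

\begin{thm}\label{T-Sha}
Suppose $V$ is a divisorial set of places of a finitely generated field $K$ of arbitrary characteristic, and $T$ is a $K$-torus. Then
$$
\Sha^1(T,V) = \ker\Big(H^1(K,T) \to \prod_{v \in V} H^1(K_v,T)\Big)
$$
is a finite group.
\end{thm}

The substance of Theorem \ref{T-Good} is an analogue for $K$ of Hermite's theorem on number fields with restricted ramification. In \cite[\S2]{RR}, this is obtained from Zariski-Nagata purity and the smallness of the fundamental groups of arithmetic schemes, a result of Faltings \cite[Ch.~VI, \S2]{FW} and Harada-Hiranouchi \cite{HH}. The proof in \cite{HH}, in turn, combines Hermite's theorem with a homotopy exact sequence, the finite generation of geometric fundamental groups in all dimensions, and a lemma on extensions of small profinite groups.

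From these works we keep the idea of separating a geometric part from an arithmetic one. However, we apply it to rational function fields, one variable at a time. Two extensions of $k(t)$ that agree over $\C(t)$ differ by an extension of the constants $k$, and the ramification of the latter is detected by Gauss valuations. Consequently, neither purity nor the \'etale fundamental group is needed, and the only geometry left is that of coverings of the punctured complex plane. The details are given in \S\ref{S-Good}.

Theorem \ref{T-Sha} is proved twice in \cite[\S4]{RR}. One proof uses Gabber's purity theorem and Deligne's finiteness theorem, and imposes a condition on the characteristic. The other one is general, and was later streamlined in \cite[\S2]{RR-CR}. It first identifies $\Sha^1(T,V)$ with the kernel of a map to the cohomology of the adele group, using Shapiro's Lemma and an injectivity statement for the cohomology of integral points at unramified places. It then moves cocycles into a finitely generated group of units. (For extensions and variants, see \cite{HS}, \cite{IR}, and \cite{RRoy}.)

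In \S\ref{S-Sha}, we show that the first of these two steps can be omitted altogether: a cocycle fails to be a unit at only finitely many places, and local triviality is needed only there. The second step is that of \cite{RR} and \cite{RR-CR}, and this use of units and divisors goes back at least to the work of Colliot-Th\'el\`ene and Sansuc \cite{CTS} on flasque tori. Like the adelic proof, ours takes as its arithmetic input the classical finite generation of unit groups and divisor class groups.

\section{Good reduction of tori: Proof of Theorem \ref{T-Good}}\label{S-Good}

All the fields in this section, apart from residue fields, have characteristic $0$, and extensions are counted inside a fixed algebraic closure. A finite extension is {\it unramified} at a discrete valuation $v$ if every place above $v$ has ramification index $1$ and separable residue extension. This property is preserved by subextensions, towers, and composita, hence also by Galois closures.

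We will use three classical facts.

\vskip2mm

\noindent (H) \ {\it There are only finitely many number fields of degree $\leq n$ that are unramified outside a given finite set of primes} (Hermite; see \cite[Ch.~III, Theorem 2.13]{Neu}).

\vskip1mm

\noindent (R) \ {\it Given a finite set $\Sigma \subset \C$, there are only finitely many extensions of $\C(t)$ of degree $\leq n$ that are unramified at all points of $\C \setminus \Sigma$} (Riemann; see \cite[Ch.~3]{Sz}).

\vskip1mm

\noindent (J) \ {\it The finite subgroups of $\mathrm{GL}_d(\Z)$ fall into finitely many conjugacy classes} (Jordan; see \cite[Theorem 4.3]{PR}).

\vskip2mm

\noindent To recall why (R) holds, an extension of degree $m$ as in (R) is determined up to isomorphism by the covering of $\C \setminus \Sigma$ that it defines. This covering is in turn determined by a homomorphism from the free group of rank $|\Sigma|$ to the symmetric group $S_m$.

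The main point is to derive the following from (H) and (R).

\begin{prop}\label{P-Hermite}
Let $K$ and $V$ be as in Theorem \ref{T-Good}. For each $n \geq 1$, only finitely many extensions of $K$ of degree $\leq n$ are unramified at all $v \in V$.
\end{prop}

We start with rational function fields. Set $A = \Z[x_1, \dots, x_r]$ and $F = \Q(x_1, \dots, x_r)$. Each prime element $p$ of the factorial ring $A$ defines a discrete valuation $v_p$ of $F$. For a nonzero $f \in A$, we say that an extension of $F$ is {\it unramified outside $f$} if it is unramified at $v_p$ whenever $p \nmid f$.

\begin{lemma}\label{L-Rational}
The set $\mathcal{L}$ of Galois extensions of $F$ of degree $\leq n$ that are unramified outside $f$ is finite.
\end{lemma}

\begin{proof}
We argue by induction on $r$, for all $f$ and $n$ simultaneously. The case $r = 0$ is (H). For $r \geq 1$, write $A = A_0[t]$ and $F = k(t)$, where $t = x_r$ and $k$ is the fraction field of $A_0 = \Z[x_1, \dots, x_{r-1}]$. Let $g \in A_0$ be the leading coefficient of $f$ as a polynomial in $t$. We embed $k$ into $\C$ and work in an algebraic closure of $\C(t)$.

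\vskip1mm

\noindent {\it Step 1. The fields $L \cdot \C(t)$, for $L \in \mathcal{L}$, are finite in number.} Let $\mathcal{O}$ be the integral closure of $k[t]$ in $L$. By Gauss's Lemma, every maximal ideal of $k[t]$ is generated by a prime element of $A$, so the discriminant of $\mathcal{O}$ over $k[t]$ divides a power of $f$. The $\C[t]$-order $\mathcal{O} \otimes_k \C$ in $L \otimes_F \C(t)$ has the same discriminant, and $L \cdot \C(t)$ is a direct factor of $L \otimes_F \C(t)$. Thus, $L \cdot \C(t)$ is unramified at every point of $\C$ that is not a root of $f$, and (R) applies.

\vskip1mm

\noindent {\it Step 2. If $L, E \in \mathcal{L}$ satisfy $L \cdot \C(t) = E \cdot \C(t)$, then $LE = E \cdot \ell(t)$ for a Galois extension $\ell/k$ of degree $\leq n^2$.} Set $M = LE$ and $M_0 = M \cap \C(t)$. Since $M/F$ is Galois, every $\sigma \in \Ga(M/M_0)$ extends to a $\C(t)$-automorphism of the field $M \cdot \C(t) = E \cdot \C(t)$. If $\sigma$ is trivial on $E$, then this automorphism is the identity. Hence $M = EM_0$.

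Next, let $\bar{k}$ be the algebraic closure of $k$ in $\C$. An element of $M_0$ is algebraic over $k(t)$, so it has a finite orbit under the action of $\mathrm{Aut}(\C/k)$ on $\C(t)$. If we write it in lowest terms with monic denominator, then its coefficients also have finite orbits, and therefore lie in $\bar{k}$. So $M_0 = M \cap \bar{k}(t)$. As $\Ga(\bar{k}(t)/k(t)) = \Ga(\bar{k}/k)$, we get $M_0 = \ell(t)$, with $\ell/k$ Galois of degree at most $[M:F] \leq n^2$.

\vskip1mm

\noindent {\it Step 3. The extension $\ell/k$ of Step 2 is unramified outside $g$.} Let $p \nmid g$ be a prime element of $A_0$, let $v$ be the corresponding valuation of $k$, and let $w$ be an extension of $v$ to $\ell$. Then $p$ is also a prime element of $A$, and $p \nmid f$. So the subfield $\ell(t)$ of $LE$ is unramified at the valuation $v_p$ of $F$. Now consider the Gauss valuation of $\ell(t)$ attached to $w$, given on polynomials by
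$$
\sum a_i t^i \mapsto \min_i w(a_i).
$$
It lies over $v_p$, with ramification index $e(w \vert v)$ and residue extension $\ell^{(w)}(t)/k^{(v)}(t)$. It follows that $e(w \vert v) = 1$ and that $\ell^{(w)}/k^{(v)}$ is separable.

\vskip1mm

By Step 1, we can choose $E_1, \dots, E_s \in \mathcal{L}$ so that, for each $L \in \mathcal{L}$, the field $L \cdot \C(t)$ is one of the $E_i \cdot \C(t)$. By Steps 2 and 3, $L$ is then contained in $E_i \cdot \ell(t)$, where $\ell/k$ is Galois of degree $\leq n^2$ and unramified outside $g$. The induction hypothesis leaves finitely many choices for $\ell$. Since each $E_i \cdot \ell(t)$ has finitely many subfields containing $F$, the set $\mathcal{L}$ is finite.
\end{proof}

\noindent {\it Proof of Proposition \ref{P-Hermite}.} Let $\mathrm{Spec}\, R$ be a nonempty affine open subset of the model defining $V$. Choose a transcendence basis $x_1, \dots, x_r \in R$ of $K/\Q$, and define $A$ and $F$ as above. The ring $R$ is generated by finitely many elements, all algebraic over $F$, so $R[1/f]$ is integral over $A[1/f]$ for some nonzero $f \in A$. After multiplying $f$ by the discriminant of a primitive element of $K/F$ that is integral over $A$, we may assume that $K/F$ is unramified outside $f$.

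Being normal, $R[1/f]$ is the integral closure of $A[1/f]$ in $K$. So, for $p \nmid f$, the places of $K$ above $v_p$ come from height one primes of $R[1/f]$, and thus belong to $V$. Therefore, if $L/K$ has degree $\leq n$ and is unramified at all $v \in V$, then $L/F$ is unramified outside $f$. The same is true of its Galois closure over $F$, which has degree at most $(n[K:F])!$. By Lemma \ref{L-Rational}, there are finitely many such closures, and hence finitely many $L$. \hfill $\Box$

\vskip2mm

The passage to tori is now the same as in \cite{RR}.

\vskip2mm

\noindent {\it Proof of Theorem \ref{T-Good}.} A $d$-dimensional $K$-torus $T$ is determined by the Galois action on its characters, i.e.\ by a continuous homomorphism $\rho \colon \Ga(\overline{K}/K) \to \mathrm{GL}_d(\Z)$, taken up to conjugacy (see \cite[\S2.2.4]{PR}). By (J), we may assume that the image of $\rho$ belongs to a fixed finite list of finite groups $\Phi_1, \dots, \Phi_m$. The fixed field $L$ of $\ker \rho$ is the minimal splitting field of $T$, and $[L:K] \leq \max_j |\Phi_j|$.

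A torus over a complete discrete valuation ring splits over an unramified extension (cf.\ \cite[1.1]{NX}). So, if $T$ has good reduction at all $v \in V$, then $L/K$ is unramified at all $v \in V$. By Proposition \ref{P-Hermite}, there are finitely many possibilities for $L$. For each of them, there are finitely many homomorphisms $\Ga(L/K) \to \Phi_j$, and the theorem follows. \hfill $\Box$

\begin{remark}
The assumption on the characteristic enters through (R), whose analogue in positive characteristic fails because of Artin-Schreier coverings. Theorem \ref{T-Good} itself fails there for the same reason (see \cite[Remark 2.5]{RR}).
\end{remark}

\section{Tate-Shafarevich groups: Proof of Theorem \ref{T-Sha}}\label{S-Sha}

In this section, the characteristic of $K$ is arbitrary. Besides Hilbert's Theorem 90, we use only the following classical extension of Dirichlet's unit theorem and the finiteness of the class number, on which the adelic proof in \cite{RR} is also based.

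\begin{thm}\label{T-Roquette}
{\rm (Roquette \cite{Roq}; see also \cite{Sam}, \cite[Ch.~2, \S7]{Lang}, \cite{Kahn})} If $B$ is an integrally closed domain that is finitely generated as a ring, then the unit group $B^{\times}$ and the divisor class group $\mathrm{Cl}(B)$ are finitely generated.
\end{thm}

\noindent {\it Proof of Theorem \ref{T-Sha}.} Fix a finite Galois extension $L/K$ that splits $T$. Let $G$ be its Galois group and $\Lambda$ the $G$-lattice of cocharacters of $T$. Take a nonempty affine open subset $\mathrm{Spec}\, R$ of the model, and let $B$ be the integral closure of $R$ in $L$. Since $L/K$ is separable, $B$ is a finite $R$-module. By Theorem \ref{T-Roquette}, finitely many height one primes generate $\mathrm{Cl}(B)$. Each of them contains a nonzero element of $R$, and after inverting these elements, we may assume that $\mathrm{Cl}(B) = 0$. We may also assume that $V$ is the set of places given by $\mathrm{Spec}\, R$, as shrinking $V$ can only enlarge $\Sha^1(T,V)$.

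For $v \in V$, let $D_v$ be the free abelian group on the places $w \vert v$ of $L$, and set
$$
L_v = L \otimes_K K_v = \prod_{w \vert v} L_w,
$$
with $G$ acting through $L$. The normalized valuations $w \vert v$ define a $G$-homomorphism
$$
\dv_v \colon T(L_v) = \Lambda \otimes L_v^{\times} \longrightarrow \Lambda \otimes D_v.
$$
The divisor group of $B$ is $\bigoplus_{v} D_v$, and all divisors are principal. Since $\Lambda$ is free over $\Z$, we obtain an exact sequence of $G$-modules
\begin{equation}\label{E-Div}
1 \to U \longrightarrow T(L) \xrightarrow{\ (\dv_v)\ } \bigoplus_{v \in V} \Lambda \otimes D_v \to 0, \qquad U = \Lambda \otimes B^{\times}.
\end{equation}
By Theorem \ref{T-Roquette}, $U$ is finitely generated. So $H^1(G,U)$ is finitely generated and killed by $|G|$, hence finite. We will show that its image in $H^1(K,T)$ contains $\Sha^1(T,V)$.

An element of $\Sha^1(T,V)$ is the class of a $T$-torsor $Z$ that has a point $z_v \in Z(K_v)$ for every $v \in V$. By Hilbert's Theorem 90, there is also a point $z \in Z(L)$. The class of $Z$ is represented by the cocycle $\xi \colon G \to T(L)$ defined by $\sigma(z) = \xi_{\sigma} z$. In $Z(L_v)$, we can write $z = t_v z_v$ with $t_v \in T(L_v)$. Since $G$ fixes $z_v$, this gives
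\begin{equation}\label{E-Local}
\xi_{\sigma} = \sigma(t_v)\, t_v^{-1} \quad \text{for all } \sigma \in G.
\end{equation}

Let $S$ be the {\it finite} set of those $v \in V$ for which $\dv_v(\xi_{\sigma}) \neq 0$ for some $\sigma \in G$. By (\ref{E-Div}), there exists $t \in T(L)$ such that
$$
\dv_v(t) = \dv_v(t_v) \ \text{ for } v \in S, \qquad \dv_v(t) = 0 \ \text{ for } v \notin S.
$$
Consider the cocycle $\eta_{\sigma} = \xi_{\sigma}\, t\, \sigma(t)^{-1}$, which is cohomologous to $\xi$. For $v \in S$, we have $\dv_v(\eta_{\sigma}) = 0$ by (\ref{E-Local}) and the equivariance of $\dv_v$. For $v \notin S$, each of the three factors of $\eta_{\sigma}$ is killed by $\dv_v$. Thus, $\eta$ takes values in $U$, which completes the proof. \hfill $\Box$

\begin{remark}
The argument yields a bound. Suppose that $G$ is generated by $a$ elements and that $B^{\times}$, after the localization made above, is generated by $b$ elements. A cocycle is determined by its values on generators, so $H^1(G,U)$ is a subquotient of $U^a$ killed by $|G|$. Therefore
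$$
|\Sha^1(T,V)| \leq [L:K]^{\,ab \dim T}.
$$
\end{remark}

\end{document}
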